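\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{theorem}{Theorem}
\newcommand{\proof}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\Lip}{{\rm Lip}\,}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{On the constant in Jackson's inequality\\ for the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jackson's inequality on the cube $\{-1,1\}^n$ bounds the error of best uniform approximation of $f$ by polynomials of degree $\le d$ through the sensitivity of $f$:
$$
 E_d(f)\le J(n,d)\,s(f).
$$
Ivanisvili, Vershynin and Xie proved that the best constant $J(n,d)$ stays away from zero if $d/n\le c<1/2$. They asked how it behaves for larger $d$, and in particular whether $J(n,3n/4)\to0$.

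We answer the last question in the negative by proving that, for all $0\le d<n$,
$$
 (\delta/2)^{7000}\le J(n,d)\le 4\delta^2+2/n,\qquad \delta=1-d/n .
$$
Thus $J(n,d)\to0$ if and only if $d/n\to1$, and $J(n,d)$ lies between two fixed powers of $\delta$, up to absolute factors. For $n-d=o(\sqrt n)$ we find the exact asymptotics $J(n,d)\sim 1/(2n)$.
\end{abstract}

\section{Introduction}

Let $f$ be a real function on $\{-1,1\}^n$, and let $x^i$ be the point $x$ with its $i$-th sign reversed. The sensitivity
$$
 s(f):=\max_x\sum_{i=1}^n|f(x)-f(x^i)|
$$
takes the place of the norm of the derivative, and Jackson's inequality has the form
\begin{equation}\label{J}
 E_d(f)\le J(n,d)\,s(f).
\end{equation}
Here $E_d(f)$ is the uniform distance from $f$ to the polynomials of degree $\le d$, and $J(n,d)$ is the least admissible constant.

A theorem of Wagner \cite{W} gives $J(n,d)\le1$, see \cite[\S1.1]{IVX}. Ivanisvili, Vershynin and Xie \cite{IVX} showed that $J(n,cn)$ is bounded below by a positive constant for each $c<1/2$, and that
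\begin{equation}\label{old}
 J(n,d)\le C\min\{\delta,\max\{\delta^2,n^{-2/3}\}\},\qquad \delta:=1-d/n .
\end{equation}
For $d\ge n/2$, their lower bound is only of order $1/n$. They asked whether, and how, the constant decreases in this range, singling out the question whether $J(n,3n/4)\to0$.

Our main result is the estimate
\begin{equation}\label{main}
 (\delta/2)^{7000}\le J(n,d)\le 4\delta^2+2/n .
\end{equation}
So the constant does not tend to zero at $d=3n/4$, or at any other fixed proportion of $n$ below one.

There was good reason to expect the opposite. The lower bound of \cite{IVX} is a dimension count, and the same paper exhibits a subspace of dimension $2^{n-1}$ which approximates every $f$ within $s(f)/n$. Polynomials of degree $\le 3n/4$ form a much larger subspace, whose codimension is an exponentially small part of $2^n$. No dimension count can therefore give (\ref{main}).

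For the upper bounds we adapt the approach of Foucart, Kryakin and Shadrin \cite{FKS} to the periodic Jackson--Stechkin constant. They pass to the orthogonal complement of the approximating space, write an averaged difference as $I-U$, and invert it there by the Neumann series. The outcome is a Bohr--Favard inequality for differences. On the cube, the complement consists of the products
$$
 \chi P,\qquad \chi=x_1\cdots x_n,\qquad \deg P<n-d,
$$
and the powers of $U$ can be estimated by Chebyshev polynomials. This gives our upper bounds.

For the lower bound we need a polynomial $P$ of small relative degree such that $\chi P$ survives smoothing in $L_1$. We obtain it by iterating a substitution which preserves $\chi$, does not increase Lipschitz constants, and multiplies the relative degree by a fixed factor less than one, up to a small error in $L_1$.

\section{Results}

For a finite set $V$, we equip $Q_V:=\{-1,1\}^V$ with the uniform probability measure, and write $Q_n$ if $V=\{1,\dots,n\}$. We put $x_S:=\prod_{i\in S}x_i$, and denote the parity $x_V$ by $\chi$ on every cube. Further,
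$$
 \Pi_d:={\rm span}\{x_S:|S|\le d\},\qquad
 \Lip f:=\max_{x,i}|f(x)-f(x^i)|,
$$
and $L$ is the Laplacian,
$$
 Lf(x):=\frac12\sum_i\big(f(x)-f(x^i)\big),\qquad Lx_S=|S|\,x_S .
$$
Throughout, $0\le d<n$ are integers, and
$$
 \delta:=1-d/n,\qquad k:=n-d-1,\qquad\mbox{so that}\quad \Pi_d^\perp=\chi\,\Pi_k .
$$

1) We begin with the estimate which covers all degrees.

\begin{theorem}\label{T1}
We have
$$
 (\delta/2)^{7000}\le J(n,d)\le 4\delta^2+2/n .
$$
In particular, $J(n,d_n)\to0$ if and only if $d_n/n\to1$.
\end{theorem}

Since $\delta\ge1/n$, it follows that $\ln J(n,d)\asymp\ln\delta$ for $\delta\le1/12$, uniformly in $n$.

2) The upper bound improves the order in (\ref{old}) when $1\ll n-d\ll n^{2/3}$, and it has the correct order $1/n$ when $n-d=O(\sqrt n)$. Closer to $n$, the constant itself can be located.

\begin{theorem}\label{T2}
If $k^2<n$, then
$$
 \frac1{2(n-k)}\le J(n,d)\le\frac1{2(n-k^2)} .
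$$
Hence $J(n,d)\sim1/(2n)$ for $n-d=o(\sqrt n)$.
\end{theorem}

3) The functions behind the lower bound in Theorem \ref{T1} vary slowly along every edge, and yet polynomials approximate them hardly better than zero does.

\begin{theorem}\label{T3}
For all $n$ and $d$, there is a function $f:Q_n\to[-1,1]$ with
$$
 \Lip f\le\frac1{2n}\Big(\frac2\delta\Big)^{7000},\qquad E_d(f)\ge0.99 .
$$
\end{theorem}

Thus bounded functions of bounded sensitivity can have approximate degree above $cn$ for any fixed $c<1$. This was known for $c<1/2$ \cite{IVX}.

4) Let $B_p(n,d)$ be the best constant in the Bohr--Favard (or reverse Bernstein) inequality
$$
 \|\varphi\|_p\le B_p(n,d)\,\|L\varphi\|_p,\qquad\varphi\in\Pi_d^\perp .
$$

\begin{theorem}\label{T4}
We have
$$
 B_p(n,d)\le\frac{2k^2}{(d+1)^2}+\frac2{d+1},\quad 1\le p\le\infty,
 \qquad\qquad B_1(n,d)\ge2\,(\delta/2)^{7000}.
$$
\end{theorem}

So the inequality $\|L\varphi\|_1\ge c\,d\,\|\varphi\|_1$ fails on $\Pi_d^\perp$ for every fixed ratio $d/n<1$ and large $n$. Its failure was shown by Mendel and Naor \cite{MN} for $d$ of order $\log\log n$, and in \cite{IVX} for fixed $d/n<1/2$.

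5) We have not tried to optimize the number $7000$, and we do not determine the true exponent. We expect that there is one.

\begin{conjecture}
There is a number $a$ such that
$$
 \limsup_{n\to\infty}J\big(n,\lfloor(1-\delta)n\rfloor\big)=\delta^{\,a+o(1)},\qquad\delta\to0 .
$$
\end{conjecture}

By Theorem \ref{T1}, such an $a$ must lie in $[2,7000]$.

\section{Smoothing operators}

This section carries the scheme of \cite[\S3]{FKS} over to the cube.

1) For $\rho\in[-1,1]$, the operator $\rho^L:x_S\mapsto\rho^{|S|}x_S$ takes the mean value of a function after each coordinate is reversed independently with probability $(1-\rho)/2$. It is therefore a contraction in every $L_p$. For $h>0$, put
$$
 U_h:=e^{-hL},\qquad W_h:=I-U_h .
$$
Then $W_h$ is an averaged first difference. Since $W_h=\int_0^hU_tL\,dt$,
\begin{equation}\label{WL}
 \|W_hf\|_p\le h\,\|Lf\|_p .
\end{equation}

2) The space $\Pi_d^\perp$ is invariant under these operators. We write $\|\cdot\|_{\perp,p}$ for the operator norm on $\Pi_d^\perp$ taken with the $L_p$-metric.

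\begin{proposition}\label{Neu}
If $A_h:=\sum_{m\ge0}\|U_h^m\|_{\perp,p}<\infty$, then
$$
 \|\varphi\|_p\le A_h\|W_h\varphi\|_p,\quad\varphi\in\Pi_d^\perp,
 \qquad\mbox{and}\qquad B_p(n,d)\le hA_h .
$$
\end{proposition}

\proof
We have $\varphi=\sum_{m\ge0}U_h^mW_h\varphi$. Take norms, and then use (\ref{WL}).
\qed

3) The return to best approximation is made in \cite{FKS} with de la Vall\'ee Poussin sums. Here we use, as in \cite{IVX}, the duality formula
\begin{equation}\label{dual}
 E_d(f)=\max_{0\ne\varphi\in\Pi_d^\perp}\frac{\langle f,\varphi\rangle}{\|\varphi\|_1}.
\end{equation}

\begin{lemma}\label{JB}
We have $J(n,d)\le\frac12B_1(n,d)$.
\end{lemma}

\proof
Any $\varphi\in\Pi_d^\perp$ equals $L\psi$ for some $\psi\in\Pi_d^\perp$. Hence
$$
 \langle f,\varphi\rangle=\langle Lf,\psi\rangle\le\|Lf\|_\infty\|\psi\|_1
 \le\tfrac12s(f)\,B_1(n,d)\,\|\varphi\|_1 ,
$$
and (\ref{dual}) applies.
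\qed

\section{The Bohr--Favard inequality and the upper estimates}\label{upper}

Let $T_k$ be the Chebyshev polynomial of degree $k$.

\begin{lemma}\label{Cheb}
For $t>0$ and $1\le p\le\infty$, we have
$$
 \|U_t\|_{\perp,p}\le\min\{1,\ e^{-nt}\,T_k(e^t)\}.
$$
\end{lemma}

\proof
Let $P\in\Pi_k$ and $\|g\|_{p'}=1$. The function $\rho\mapsto\langle\rho^LP,g\rangle$ is a polynomial of degree $\le k$, bounded by $\|P\|_p$ on $[-1,1]$. Chebyshev's extremal property gives
$$
 \|e^{tL}P\|_p\le T_k(e^t)\,\|P\|_p .
$$
(This is \cite[Theorem 1]{EI}; see also \cite{FHKL}.) Multiplication by $\chi$ is an isometry which replaces each $S$ by its complement, so that $U_t(\chi P)=e^{-nt}\chi\,e^{tL}P$.
\qed

\begin{proposition}\label{BF}
Let
$$
 \Lambda=\frac{2k^2}{(d+1)^2}+\frac2{d+1},
 \qquad\mbox{or, if $k^2<n$,}\qquad\Lambda=\frac1{n-k^2}.
$$
Then, for all $h>0$ and $1\le p\le\infty$,
$$
 \|\varphi\|_p\le\Big(1+\frac\Lambda h\Big)\|W_h\varphi\|_p,\quad\varphi\in\Pi_d^\perp,
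 \qquad\mbox{and}\qquad B_p(n,d)\le\Lambda .
$$
\end{proposition}

\proof
1) It is enough to find a non-increasing majorant $u(t)$ of $\|U_t\|_{\perp,p}$ with $\int_0^\infty u=\Lambda$. Indeed, $U_h^m=U_{mh}$, so that $A_h\le1+\Lambda/h$. We then apply Proposition \ref{Neu}, and let $h\to0$ in the bound $B_p\le h+\Lambda$.

2) We have
$$
 T_k(e^t)\le\big(e^t+\sqrt{e^{2t}-1}\,\big)^k\le e^{kt+k\sqrt{2t}},
$$
hence $e^{-nt}T_k(e^t)\le\exp\big(k\sqrt{2t}-(d+1)t\big)$. The exponent is concave. It vanishes at $t_0=2k^2/(d+1)^2$, where its slope is at most $-(d+1)/2$. So
$$
 u(t)=\min\{1,\ e^{-(d+1)(t-t_0)/2}\}
$$
is a majorant, and its integral is the first value of $\Lambda$.

3) The zeros $\xi$ of $T_k$ are symmetric about the origin, so
$$
 \rho\,T_k'(\rho)/T_k(\rho)=\sum_\xi\rho^2/(\rho^2-\xi^2).
$$
This sum is non-increasing for $\rho\ge1$ and equals $k^2$ at $\rho=1$. Thus $T_k(e^t)\le e^{k^2t}$, and $u(t)=e^{-(n-k^2)t}$ gives the second value.
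\qed

Together with Lemma \ref{JB}, this proves the upper bounds in Theorems \ref{T2} and \ref{T4}. For $d\ge n/2$ it also gives
$$
 J(n,d)\le\frac{k^2}{(d+1)^2}+\frac1{d+1}\le4\delta^2+\frac2n ,
$$
while for $d<n/2$ Wagner's theorem gives $J(n,d)\le1\le4\delta^2$. This is the upper bound in Theorem \ref{T1}.

The lower bound in Theorem \ref{T2} comes from $f=x_1\cdots x_{d+1}$, for which $E_d(f)=1$ and $s(f)=2(n-k)$.

\section{Splitting the parity}

The parity of $q$ variables is a product of two monomials of degree about $q/2$. If a small error in $L_1$ is allowed, it is a product of two signs of smaller degree.

\begin{lemma}\label{split}
For $q\ge75$, there are functions $y,y':Q_q\to\{-1,1\}$ such that

{\rm a)} $yy'=\chi$, and the pair $(y,y')$ is uniformly distributed on $Q_2$;

{\rm b)} for some $\alpha,\alpha'\in\Pi_{q/3}$, we have
$$
 \|y-\alpha\|_1\le\varepsilon,\qquad\|y'-\alpha'\|_1\le\varepsilon,\qquad\varepsilon:=3e^{-q/6000}.
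$$
\end{lemma}

\proof
1) Let $\nu(x)$ be the number of minus signs among $x_1,\dots,x_{q-2}$. With $\omega=e^{\pi\sqrt{-1}/4}$, put $g:=\omega^{\nu}$ and
$$
 y:=x_{q-1}({\rm Re}\,g^2+{\rm Im}\,g^2),\qquad
 y':=x_q({\rm Re}\,g^2-{\rm Im}\,g^2).
$$
For $\nu\equiv0,1,2,3\pmod4$, the first bracket takes the values $1,1,-1,-1$ and the second one the values $1,-1,-1,1$. Their product is $(-1)^\nu$, so $yy'=\chi$. The factors $x_{q-1}$ and $x_q$ make the pair uniformly distributed.

2) We have
$$
 g=\prod_{i=1}^{q-2}\Big(\frac{1+\omega}2+\frac{1-\omega}2\,x_i\Big),\qquad
 \Big|\frac{1-\omega}2\Big|^2=\sin^2\frac\pi8<0.147 .
$$
The squared $L_2$-norms of the homogeneous parts of $g$ thus form the binomial distribution with parameters $q-2$ and $\sin^2\frac\pi8$. Let $g_0$ be the sum of the parts of degree $\le0.16q$. By Hoeffding's inequality,
$$
 \|g-g_0\|_2^2\le e^{-2(0.013)^2q}\le e^{-q/3000},
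$$
and therefore
$$
 \|g^2-g_0^2\|_1\le\|g-g_0\|_2\,\|g+g_0\|_2\le2e^{-q/6000}.
$$
Define $\alpha,\alpha'$ by replacing $g$ with $g_0$ in the formulas for $y,y'$. Their degrees are at most $0.32q+1\le q/3$, and the errors are at most $2\sqrt2\,e^{-q/6000}$.
\qed

\begin{remark}\rm
No such statement holds in $L_2$: the functions $y$ and $\chi y$ cannot both have most of their spectrum below $q/2$. The gain comes from the familiar device of squaring an $L_2$-approximant to get an $L_1$-approximant.
\end{remark}

\section{A substitution which lowers the degree}\label{lift}

We call a map $Y:Q_{V'}\to Q_V$ a {\it lifting} if it carries the uniform measure to the uniform measure, carries neighbouring points to neighbouring points, and satisfies $\chi\circ Y=\chi$. Compositions of liftings are liftings, and
\begin{equation}\label{inv}
\begin{gathered}
 \Lip(f\circ Y)\le\Lip f,\qquad\|P\circ Y\|_1=\|P\|_1,\\
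 \langle f\circ Y,\ \chi\cdot(P\circ Y)\rangle=\langle f,\chi P\rangle .
\end{gathered}
\end{equation}

We construct a lifting by placing a copy of the pair $(y,y')$ on each edge of an expander. The errors of Lemma \ref{split} then occur in an unbounded number of places, and we remove them scale by scale.

Several of the devices have precedents. Composition of dual witnesses is standard in the study of approximate degree \cite{BT}. Discarding those terms of a tensor product which contain many errors is an idea from Sherstov's direct product theorems \cite{S}. The repeated use of an expander with a fixed gadget recalls \cite{D}, and the nested reduction of errors recalls fault-tolerant computation \cite{AB}. No result of these papers is needed below.

\medskip
1) {\it The graphs.} Fix the constants
$$
 b=10^5,\qquad K=b^2,\qquad q=K/4,\qquad
 \beta=\frac1{1500},\qquad\kappa=1-\frac1{300}.
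$$
For $j\ge0$, let $V_j:=(\Z/b^j\Z)^2$, so that $|V_j|=K^j$. Consider the permutations $\pi_1,\dots,\pi_4$ of $V_j$ which send $(v_1,v_2)$ to
$$
 (v_1+2v_2,\,v_2),\quad(v_1+2v_2+1,\,v_2),\quad(v_1,\,v_2+2v_1),\quad(v_1,\,v_2+2v_1+1).
$$
With their inverses they define the $8$-regular Margulis--Gabber--Galil graph. Its second eigenvalue is at most $5\sqrt2$ for every modulus (see \cite{GG} and \cite[Theorem 8.2]{HLW}). That is, for real $g$,
\begin{equation}\label{GG}
 2\sum_{i=1}^4\sum_{v\in V_j}g(v)\,g(\pi_iv)\le5\sqrt2\sum_{v\in V_j}g(v)^2
 \qquad\mbox{if}\quad\sum_vg(v)=0 .
\end{equation}

For $0\le l\le j$, an {\it $l$-cell} of $V_j$ is a fibre of the reduction map $V_j\to V_{j-l}$. It has $K^l$ vertices, and it is a union of $l'$-cells for each $l'\le l$. For $S\subset V_j$, let $\rho_l(S)$ be the proportion of $l$-cells that meet $S$. In particular, $\rho_0(S)=|S|/|V_j|$. In place of the relative degree of $x_S$ we shall follow the larger quantity
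$$
 \mu(S):=\sum_{l=0}^j\beta^l\rho_l(S),
$$
and we put
$$
 {\cal P}_j(\gamma):={\rm span}\{x_S:\ S\subset V_j,\ \mu(S)\le\gamma\}.
$$
The $\pi_i$ commute with the reductions, so they permute the $l$-cells. Hence
\begin{equation}\label{plus}
 \rho_l(S^+)\le5\rho_l(S),\qquad S^+:=S\cup\bigcup_{i=1}^4\pi_i^{-1}S .
\end{equation}

\medskip
2) {\it The lifting.} Over each $v\in V_j$ lie $K$ points of $V_{j+1}$. Divide them into four {\it blocks} $(v,i)$, $1\le i\le4$, of $q$ points each. For $x\in Q_{V_{j+1}}$, let $y_{v,i}$ and $y'_{v,i}$ be the functions of Lemma \ref{split} evaluated at the coordinates in the block $(v,i)$. Define $Y=Y^{(j)}:Q_{V_{j+1}}\to Q_{V_j}$ by
$$
 Y_v:=\prod_{i=1}^4y_{v,i}\;y'_{\pi_i^{-1}v,\,i},\qquad v\in V_j .
$$
The signs $y_{v,i},y'_{v,i}$ are independent and uniform, and each of them occurs in exactly one $Y_v$. So $Y$ is uniformly distributed, and $\prod_vY_v=\chi$. Reversing one coordinate of $x$ reverses the product $yy'$ in its block. It thus reverses exactly one of these signs, and exactly one $Y_v$. Therefore $Y$ is a lifting.

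\medskip
3) {\it Operators on cells.} All operator norms in this section are from $L_1$ to $L_1$. By Fubini's theorem, the norm of a tensor product is at most the product of the norms.

Let $u,u'$ be the coordinates on $Q_2$. Define $\Theta,\Psi:L_1(Q_2)\to L_1(Q_q)$ by
$$
 \Theta:\ 1,u,u',uu'\ \mapsto\ 1,y,y',\chi,\qquad\quad
 \Psi:\ 1,u,u',uu'\ \mapsto\ 1,\alpha,\alpha',\chi .
$$
By Lemma \ref{split}, $\Theta$ is an isometry and $\|\Theta-\Psi\|\le2\varepsilon$.

Attach variables $u_{v,i},u'_{v,i}$ to each block. For a cell $C$, let $\Theta_C$ be the tensor product of copies of $\Theta$, one for each block $(v,i)$ with $v\in C$. It is again an isometry. For a monomial $\psi$ in the variables attached to $C$, we use the following notation.

\begin{itemize}
\item A vertex $v$ is {\it active} if $\psi$ contains a variable from one of its blocks.
\item $N_m(\psi)$ is the number of $m$-cells in $C$ that contain an active vertex.
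\item $w(\psi)$ is the sum of the weights of the blocks, where a block has weight $0$, $\frac13$ or $1$ if $\psi$ contains none, one or both of its variables.
\end{itemize}

\begin{lemma}\label{cell}
For each $l$-cell $C$, there is a linear operator $\Psi_C$ such that $\Psi_C1=1$ and

{\rm a)} $\|\Theta_C-\Psi_C\|\le K^{-2l-2}$;

{\rm b)} for each monomial $\psi$, the function $\Psi_C\psi$ depends only on the coordinates that lie over active vertices;

{\rm c)} for each monomial $\psi$,
$$
 \deg\Psi_C\psi\le q\,w(\psi)+3K\sum_{m=1}^lb^mN_m(\psi).
$$
\end{lemma}

\proof
For $l=0$, take $\Psi_C=\Psi^{\otimes4}$. Then b) and c) are clear, and a) holds because $(1+2\varepsilon)^4-1<K^{-2}$ for our $q$.

For $l\ge1$, put $l'=\lfloor l/2\rfloor$, and divide $C$ into $l'$-cells $C_1,\dots,C_M$, where $M=K^{l-l'}$. By induction, the operators $R_i:=\Theta_{C_i}-\Psi_{C_i}$ satisfy
$$
 R_i1=0,\qquad\|R_i\|\le\tau:=K^{-2l'-2}.
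$$
Expand the product $\Theta_C=\bigotimes_i(\Psi_{C_i}+R_i)$, and keep the terms with at most three factors $R_i$:
$$
 \Psi_C:=\sum_{|{\cal I}|\le3}\ \bigotimes_{i\in{\cal I}}R_i\otimes\bigotimes_{i\notin{\cal I}}\Psi_{C_i}.
$$
Clearly $\Psi_C1=1$.

a) Since $l\le2l'+1$, we have $M\tau\le K^{-l'-1}\le K^{-(l+1)/2}<1$. Hence
$$
 \|\Theta_C-\Psi_C\|\le(1+\tau)^M\sum_{r\ge4}\binom Mr\tau^r
 \le\frac{e^{2M\tau}}{24}(M\tau)^4\le K^{-2l-2}.
$$

b) This property holds for $\Theta_{C_i}$ and $\Psi_{C_i}$. So it holds for $R_i$, and for each term of $\Psi_C$.

c) We may assume that $\psi\ne1$, so that $N_l(\psi)=1$. Consider one term of $\Psi_C\psi$. Each of its at most three factors with $i\in{\cal I}$ has degree at most $K\cdot K^{l'}\le Kb^l$, because $K\cdot K^{l'}$ is the number of coordinates over $C_i$. By induction, the degrees of the other factors add up to at most
$$
 q\,w(\psi)+3K\sum_{m=1}^{l'}b^mN_m(\psi).
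$$
As $l'<l$, the claim follows.
\qed

4) We can now state the effect of one substitution.

\begin{proposition}\label{step}
Let $\gamma\le4/5$. For every $P\in{\cal P}_j(\gamma)$, there is $P'\in{\cal P}_{j+1}(\kappa\gamma)$ such that
$$
 \|P\circ Y^{(j)}-P'\|_1\le K^{-2j-2}\,\|P\|_1 .
$$
\end{proposition}

\proof
1) Let $\widetilde P$ be obtained from $P$ by substituting $\prod_iu_{v,i}\,u'_{\pi_i^{-1}v,\,i}$ for the variable with index $v$. The whole of $V_j$ is a $j$-cell, which we denote by $C$. We have $\|\widetilde P\|_1=\|P\|_1$ and $P\circ Y^{(j)}=\Theta_C\widetilde P$. Put
$$
 P':=\Psi_C\widetilde P .
$$
The error bound is Lemma \ref{cell}\,a). By linearity, it remains to take $P=x_S$ with $\mu(S)\le4/5$, and to show that $\mu(S')\le\kappa\mu(S)$ for each monomial $x_{S'}$ that occurs in $P'$.

2) In this case $\psi:=\widetilde P$ is a monomial. It contains $u_{v,i}$ if $v\in S$, and $u'_{v,i}$ if $\pi_iv\in S$. So its set of active vertices is $S^+$.

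Let $I$ be the number of blocks $(v,i)$ for which both $v$ and $\pi_iv$ are in $S$. Then $8|S|-2I$ blocks have weight $\frac13$, and
$$
 w(\psi)=\tfrac13\,(8|S|+I).
$$
Write $\rho:=\rho_0(S)\le4/5$. Inequality (\ref{GG}) with $g={\bf 1}_S-\rho$ gives
$$
 \frac I{|V_j|}\le4\rho^2+\frac{5\sqrt2}2\,\rho(1-\rho)\le4\rho\Big(1-\frac{1-\rho}{10}\Big).
$$
Since $|V_{j+1}|=4q|V_j|$, we get
$$
 \frac{q\,w(\psi)}{|V_{j+1}|}=\frac23\,\rho+\frac I{12|V_j|}
 \le\rho\Big(1-\frac{1-\rho}{30}\Big)\le\Big(1-\frac1{150}\Big)\rho .
$$

3) We have $N_m(\psi)=K^{j-m}\rho_m(S^+)$. By Lemma \ref{cell}\,c) and (\ref{plus}),
$$
 \rho_0(S')\le\Big(1-\frac1{150}\Big)\rho_0(S)+15\sum_{m=1}^jb^{-m}\rho_m(S)
 \le\Big(1-\frac1{150}\Big)\mu(S),
$$
where we used that $15\,b^{-m}\le\frac12\beta^m$ for $m\ge1$.

By Lemma \ref{cell}\,b), the set $S'$ lies over $S^+$. Therefore
$$
 \rho_{l+1}(S')\le\rho_l(S^+)\le5\rho_l(S),\qquad0\le l\le j .
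$$
Adding these estimates with the weights $\beta^{l+1}$, we obtain
$$
 \mu(S')\le\Big(1-\frac1{150}+5\beta\Big)\mu(S)=\kappa\,\mu(S).
$$
\qed

\section{Lower estimate}\label{lower}

The iteration starts below half the dimension, where counting is available. The next lemma is a linear-algebraic form of the packing argument of \cite{IVX}.

\begin{lemma}\label{start}
For every $N\ge1$, there are $f_0:Q_N\to[-1,1]$ and $P_0\in\Pi_{3N/4}$ such that
$$
 \Lip f_0\le80/N,\qquad\langle f_0,\chi P_0\rangle=\|P_0\|_1=1 .
$$
\end{lemma}

\proof
Let $H$ be the binary entropy, so that $\sum_{i\le tN}\binom Ni\le2^{H(t)N}$ for $t\le1/2$. Take a maximal set $G\subset Q_N$ with pairwise Hamming distances greater than $N/40$. The balls of radius $N/40$ about its points cover the cube. Since $H(1/40)<0.17$ and $H(1/4)<0.82$,
$$
 |G|\ge2^{0.83N}>\dim\Pi_{N/4}.
$$
So some function $\varphi$ with $\|\varphi\|_1=1$ is supported on $G$ and orthogonal to $\Pi_{N/4}$. Put $P_0:=\chi\varphi\in\Pi_{3N/4}$.

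On $G$, the function ${\rm sgn}\,\varphi$ has Lipschitz constant at most $80/N$ in the Hamming metric. Extend it to $Q_N$ with the same constant, and truncate the extension to $[-1,1]$. This is $f_0$.
\qed

\noindent{\bf Proof of Theorem \ref{T3}.}
1) Let $r\ge1$ be the least integer with $\kappa^r\le\delta/2$. We have
$$
 \frac{\ln K}{\ln(1/\kappa)}<300\ln K<6908,
$$
so that $K^{r-1}\le(2/\delta)^{6908}$. Also $160K^2<2^{74}\le(2/\delta)^{74}$. Hence
$$
 80K^{r+1}\le\tfrac12\,(2/\delta)^{7000},
$$
and it is enough to find $f:Q_n\to[-1,1]$ with
\begin{equation}\label{goal}
 \Lip f\le80K^{r+1}/n,\qquad E_d(f)\ge0.99 .
\end{equation}
If $n<K^r$, then $f=\chi$ will do. Otherwise choose $j\ge0$ with
$$
 n':=K^{j+r}\le n<K^{j+r+1}.
$$

2) Apply Lemma \ref{start} on $Q_{V_j}$, with $N=K^j$. Every monomial $x_S$ of $P_0$ satisfies
$$
 \mu(S)\le\frac34+\frac\beta{1-\beta}<\frac45 .
$$
So we may apply Proposition \ref{step} $r$ times, and obtain polynomials $P_t\in{\cal P}_{j+t}(\frac45\kappa^t)$ for $1\le t\le r$. Put
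$$
 Z_t:=Y^{(j)}\circ\dots\circ Y^{(j+t-1)},\qquad e_t:=\|P_0\circ Z_t-P_t\|_1,\qquad e_0:=0 .
$$
By (\ref{inv}), $\|P_t\|_1\le1+e_t$, and
$$
 e_{t+1}\le e_t+K^{-2(j+t)-2}(1+e_t).
$$
Consequently,
$$
 e_r\le\prod_{i\ge0}(1+K^{-2i-2})-1<10^{-3},\qquad
 \deg P_r\le\tfrac45\kappa^rn'\le\tfrac25\,\delta n' .
$$

3) Divide the $n$ coordinates of $Q_n$ into $n'$ non-empty groups, each of size at most $2n/n'$. Taking the product of the coordinates in each group defines a lifting $Z:Q_n\to Q_{V_{j+r}}$. Put
$$
 f:=f_0\circ Z_r\circ Z,\qquad P:=P_r\circ Z .
$$
Then $\deg P\le\frac45\delta n<n-d$, that is, $\chi P\in\Pi_d^\perp$. By (\ref{inv}), and because $|f|\le1$,
$$
 \langle f,\chi P\rangle\ge1-e_r,\qquad\|P\|_1\le1+e_r,\qquad
 \Lip f\le\frac{80}{K^j}\le\frac{80K^{r+1}}n .
$$
Now (\ref{dual}) gives $E_d(f)\ge(1-e_r)/(1+e_r)>0.99$, and (\ref{goal}) is proved.
\qed

Since $s(f)\le n\,\Lip f$, Theorem \ref{T3} yields the lower bound in Theorem \ref{T1}. The lower bound in Theorem \ref{T4} then follows from Lemma \ref{JB}. This completes the proofs of Theorems \ref{T1}--\ref{T4}.

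\section{On the step of smoothing}

The majorant found in \S\ref{upper} shows that, for $d\ge n/2$, the operator $U_h$ halves the norm on $\Pi_d^\perp$ as soon as $h\ge C(\delta^2+1/n)$. In $L_2$, a step of order $1/n$ is already enough. In $L_1$, the same Neumann series shows that a power of $\delta$ cannot be avoided.

\begin{proposition}
For all $n$, $d$ and $h>0$, we have
$$
 \|U_h\|_{\perp,1}\ge1-\frac h2\Big(\frac2\delta\Big)^{7000}.
$$
\end{proposition}

\proof
We may assume that $\theta:=\|U_h\|_{\perp,1}<1$. Then $A_h\le1/(1-\theta)$. By Theorem \ref{T4} and Proposition \ref{Neu},
$$
 2\,(\delta/2)^{7000}\le B_1(n,d)\le h/(1-\theta).
$$
\qed

\end{document}
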